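# A one-page proof of the density theorem for Gabor systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the quantitative density theorem of Ahn, Clark, Nitzan and Sullivan, which contains the Ramanathan–Steger theorem. Frames and Riesz sequences are both handled by one Hilbert–Schmidt inequality, followed by an average over translations. The proof uses no dual frame, no complex analysis and no maximal function. It needs only lower bounds and gives an explicit constant. A separate final section shows that the moment estimates stated by the same authors fail for $1<\alpha<2$, and completes their proof for all other exponents.

## 1. The theorem and its history

For $z=(x,\xi)\in\mathbb R^2$ and $g\in L^2(\mathbb R)$, put $g_z(t)=e^{2\pi i\xi t}g(t-x)$. Let $\Lambda\subset\mathbb R^2$ be $\delta$-separated, meaning that distinct points are at distance at least $\delta>0$. Write $Q_a(R)$ for the closed axis-parallel square with centre $a$ and side $2R$, and put $N_a(R)=\#(\Lambda\cap Q_a(R))$.

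For $A>0$ we consider two hypotheses:

$$A\sum_\lambda|c_\lambda|^2\le\Big\|\sum_\lambda c_\lambda g_\lambda\Big\|^2\quad\text{for all finitely supported }(c_\lambda)_{\lambda\in\Lambda},\tag{R}$$

$$A\|f\|^2\le\sum_{\lambda\in\Lambda}|\langle f,g_\lambda\rangle|^2\quad\text{for all }f\in L^2(\mathbb R).\tag{F}$$

Riesz sequences satisfy (R), and frames satisfy (F).

Fix any unit vector $\phi\in L^2(\mathbb R)$. Put $Vf(z)=\langle f,\phi_z\rangle$ and $G=Vg$, and define

$$J(X,Y)=\int_{w\in X}\int_{z\in Y}|G(z-w)|^2\,dz\,dw,\qquad I(R)=J\big(Q_0(R),\,Q_0(R+\tfrac14)^c\big).$$

**Theorem 1.** *Let $r=\min(\delta/2,1/4)$ and $C=1/(\pi r^2A)$. For every $a\in\mathbb R^2$:*

1. *(R) implies $N_a(R)\le(2R+1)^2+C\,I(R+\frac14)$ for all $R>0$.*
2. *(F) implies $N_a(R)\ge(2R-1)^2-C\,I(R-\frac12)$ for all $R>\frac12$.*

For Gaussian $\phi$, and for Riesz sequences and frames, this is the main theorem of Ahn, Clark, Nitzan and Sullivan [1, Theorem 4]. There the constant depends in an unspecified way on $\delta$ and the bounds. The theorem contains the result of Ramanathan and Steger [11] that the Beurling densities satisfy $D^+(\Lambda)\le1$ for Riesz sequences and $D^-(\Lambda)\ge1$ for frames.

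### Previous proofs

Landau [7] proved the prototype of such theorems by estimating eigenvalues of concentration operators. Ramanathan and Steger used a homogeneous approximation property and a comparison of traces. Later general approaches include [3, 5, 8].

The simplest proof I know is that of [1], which develops a method of Nitzan and Olevskii [9]. Papageorgiou and van Velthoven [10] extended it to amenable groups, and describe their proof as apparently the simplest even for the qualitative statement. The proofs in [1] and [10] rest on two tools.

* **A dual frame.** One inverts the frame operator, projects onto the span of finitely many dual vectors, and estimates the tail of the frame expansion.
* **Pointwise control of $G$.** This turns sums over $\Lambda$ into integrals. In [1] it is a sub-mean-value inequality, which comes from the Bargmann transform and is the reason $\phi$ is Gaussian. In [10] it is an assumption on a local maximal function, which then appears in the error term.

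### What is new

The proof below needs neither tool.

* We first cut off in phase space and only then project, onto the span of the truncated transforms of the *original* vectors. No dual frame appears, and both halves of the theorem become instances of one inequality.
* We average over small translates of the comparison square. This turns the sums into integrals *exactly*, with no information about $G$.

As a result, $\phi$ is arbitrary, upper bounds are not used, and $C$ is explicit. Computing a dimension as a phase-space integral is an old idea [7, 9, 1]. In particular, the Riesz half of Step 1 below is the computation of [1] in Hilbert–Schmidt form.

Section 2 is the whole proof of Theorem 1. Section 3 derives the density theorem. Section 4 is a supplement on the moment estimates of [1, Theorem 1].

## 2. Proof of Theorem 1

Plancherel's theorem in $\xi$, followed by integration in $x$, shows that $V:L^2(\mathbb R)\to L^2(\mathbb R^2)$ is an isometry. A change of variable gives $|Vg_\lambda(z)|=|G(z-\lambda)|$.

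Recall that $\|T\|_{HS}^2=\sum_j\|Te_j\|^2$ for any orthonormal basis $(e_j)$, and that $\|T\|_{HS}=\|T^*\|_{HS}$. If $W\subset L^2(\mathbb R)$ is a closed subspace with orthonormal basis $(e_j)$, Bessel's inequality gives

$$\|1_EV|_W\|_{HS}^2=\int_E\sum_j|\langle e_j,\phi_z\rangle|^2\,dz\le|E|,\quad\text{with equality if }W=L^2(\mathbb R).\tag1$$

**Lemma 2.** *Let $T:W\to K$ be a bounded operator between separable Hilbert spaces, and let $P$ be an orthogonal projection in $K$. Suppose that vectors $v_i\in W$ satisfy $A\|f\|^2\le\sum_i|\langle f,v_i\rangle|^2$ for all $f\in W$. Then*

$$\|T\|_{HS}^2\le\|PT\|_{HS}^2+\frac1A\sum_i\|(1-P)Tv_i\|^2 .$$

*Proof.* Put $M=(1-P)T$. By Pythagoras, $\|T\|_{HS}^2=\|PT\|_{HS}^2+\|M\|_{HS}^2$. For an orthonormal basis $(u_j)$ of $K$,

$$A\|M\|_{HS}^2=\sum_jA\|M^*u_j\|^2\le\sum_{i,j}|\langle u_j,Mv_i\rangle|^2=\sum_i\|Mv_i\|^2.\qquad\square$$

**Step 1: apply the lemma.** Let $S\subset\Lambda$ be finite, and let $E\subset\mathbb R^2$ have finite measure.

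Assume (F). Take $T=1_EV$ on $L^2(\mathbb R)$, and let $P$ project onto $\operatorname{span}\{Tg_\lambda:\lambda\in S\}$. By (1), $\|T\|_{HS}^2=|E|$. Since $PT$ is a contraction of rank at most $\#S$, we have $\|PT\|_{HS}^2\le\#S$. The terms with $\lambda\in S$ vanish in the lemma, so

$$|E|\le\#S+\frac1A\sum_{\lambda\in\Lambda\setminus S}\int_E|G(z-\lambda)|^2\,dz.\tag{2F}$$

Assume (R). The space $W=\operatorname{span}\{g_\lambda:\lambda\in S\}$ has dimension $\#S$. The lemma applies to these vectors, because for $f=\sum_Sc_\lambda g_\lambda$,

$$\|f\|^4=\Big|\sum_Sc_\lambda\langle g_\lambda,f\rangle\Big|^2\le\frac{\|f\|^2}A\sum_S|\langle f,g_\lambda\rangle|^2 .$$

Take $T=V|_W$, and let $P$ be multiplication by $1_E$. Then $\|T\|_{HS}^2=\#S$, and $\|PT\|_{HS}^2\le|E|$ by (1). Hence

$$\#S\le|E|+\frac1A\sum_{\lambda\in S}\int_{E^c}|G(z-\lambda)|^2\,dz.\tag{2R}$$

**Step 2: average.** Let $U$ be the open disc of radius $r$ about $0$. Keep $S$ fixed and replace $E$ by $E-h$. This leaves $|E|$ unchanged, and in the integrals it amounts to replacing $\lambda$ by $\lambda+h$. The discs $\lambda+U$ are disjoint and $C=1/(A|U|)$. So averaging (2F) and (2R) over $h\in U$ gives, respectively,

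$$|E|\le\#S+C\,J\big((\Lambda\setminus S)+U,\;E\big),\tag{3F}$$

$$\#S\le|E|+C\,J\big(S+U,\;E^c\big).\tag{3R}$$

Now take $S=\Lambda\cap Q_a(R)$. Then $S+U\subset Q_a(R+\frac14)$ and $(\Lambda\setminus S)+U\subset Q_a(R-\frac14)^c$. Note that $J$ is unchanged when both sets are translated by $a$, and that $J(X,Y)=J(-Y,-X)$. Thus (3R) with $E=Q_a(R+\frac12)$ gives part 1, and (3F) with $E=Q_a(R-\frac12)$ gives part 2. $\blacksquare$

**Remark.** The same proof works in $L^2(\mathbb R^d)$, with $U$ a ball in $\mathbb R^{2d}$. It also works for finitely many windows, each with its own separated set, as in [1, Theorem 4′]. Step 1 applies to the whole family, and Step 2 produces one error term for each window.

## 3. The density theorem

Let $E$ be an axis-parallel rectangle with both sides at least $\ell$. Then
$$|E\setminus(E\pm u)|\le|E|\min\{1,(|u_1|+|u_2|)/\ell\}.$$
The substitution $u=z-w$ therefore gives

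$$J(E,E^c),\ J(E^c,E)\ \le\ |E|\int_{\mathbb R^2}|G(u)|^2\min\Big\{1,\frac{|u_1|+|u_2|}{\ell}\Big\}\,du.\tag4$$

The integral tends to $0$ as $\ell\to\infty$, by dominated convergence. Since $I(R)\le J(Q_0(R),Q_0(R)^c)$, we get $I(R)=o(R^2)$. Theorem 1 now yields the Ramanathan–Steger theorem.

**Corollary 3.** *Under (R) and (F), respectively,*

$$D^+(\Lambda)=\limsup_{R\to\infty}\sup_a\frac{N_a(R)}{4R^2}\le1,\qquad D^-(\Lambda)=\liminf_{R\to\infty}\inf_a\frac{N_a(R)}{4R^2}\ge1 .$$

## 4. Supplement: the moment estimates

Nothing above depends on this section. Suppose that, for some $\alpha>0$,

$$\int|t|^\alpha|g(t)|^2\,dt<\infty,\qquad\int|\omega|^\alpha|\hat g(\omega)|^2\,d\omega<\infty.\tag5$$

Let $\rho_\alpha(R)$ be $R^{2-\alpha}$, $\log R$ or $1$ according as $\alpha<2$, $\alpha=2$ or $\alpha>2$. Theorem 1 of [1] asserts that

$$N_a(R)\le(2R+1)^2+C_1\rho_\alpha(R),\qquad N_a(R)\ge(2R-1)^2-C_1\rho_\alpha(R)\tag6$$

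for Riesz sequences and frames, respectively. Here $C_1$ depends on $g,\alpha,\delta$ and the bounds. We take $R\ge2$, so that $\log R$ is bounded away from zero.

The derivation in [1] uses the estimate $I(R)=O(\rho_\alpha(R))$ of [1, Lemma 10]. That estimate fails for $\alpha>1$: already for Gaussian $g$, points near the boundary of the square contribute at least a constant times $R$ to $I(R)$. The correct statement is the following.

**Proposition 4.** *Both assertions in (6) are true for $0<\alpha\le1$ and for $\alpha\ge2$. Both are false for $1<\alpha<2$.*

### 4.1. The range $0<\alpha\le1$

Take $\phi$ Gaussian. By Plancherel, the two marginals of $|G(x,\xi)|^2$ are

$$\int|g(t)|^2|\phi(t-x)|^2\,dt\qquad\text{and}\qquad\int|\hat g(\omega)|^2|\hat\phi(\omega-\xi)|^2\,d\omega .$$

So (5) gives $m:=\int(|u_1|+|u_2|)^\alpha|G(u)|^2du<\infty$. Using $\min\{1,y\}\le y^\alpha$ in (4) gives $I(R)\le m(2R)^{2-\alpha}$. Theorem 1 then gives (6).

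### 4.2. The range $1<\alpha<2$

Benedetto, Czaja, Gadziński and Powell [4] constructed $h\in L^2(\mathbb R)$ such that $(h_\lambda)_{\lambda\in\mathbb Z^2}$ is an orthonormal basis, and both $|h|^2$ and $|\hat h|^2$ are integrable against $(1+t^2)/\log^3(2+|t|)$.

The function $g(t)=\frac12h(t/4)$ satisfies (5) for every $\alpha<2$. It generates an orthonormal basis over $\Lambda=4\mathbb Z\times\frac14\mathbb Z$. For an integer $k\ge2$ and $a=(2k,2k)$, direct counting gives

$$N_a(R)=(k+1)(16k+1)=(2R+1)^2+9k\qquad\text{for }R=2k,$$

$$N_a(R)=(k-1)(16k-1)\le(2R-1)^2-7k\qquad\text{for }R=2k-\tfrac18 .$$

Since $\rho_\alpha(R)=o(k)$, both assertions in (6) fail.

### 4.3. The range $\alpha\ge2$

Here (5) implies $tg,\,g'\in L^2(\mathbb R)$. The next theorem gives (6) for $R\ge R_0$ with no error term. The range $2\le R\le R_0$ is absorbed into $C_1$, since $\Lambda$ is $\delta$-separated.

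**Theorem 5.** *Let $g,\,tg,\,g'\in L^2(\mathbb R)$. There are $c>0$ and $R_0$, depending only on $g,\delta,A$, such that for all $a$ and all $R\ge R_0$:*

1. *(R) implies $N_a(R)\le(1-c)\,4R^2$.*
2. *(F) implies $N_a(R)\ge(1+c)\,4R^2$.*

This is a Balian–Low theorem for irregular sets. Strict density inequalities are known for windows in the Feichtinger algebra [2, 6], a condition implied by (5) when $\alpha>2$. I do not know a reference for irregular sets under the present hypothesis, which is the case $\alpha=2$. The strategy of dilating $\Lambda$ is that of [2, 6]. The auxiliary variable in step (a) is modelled on the beam splitters and amplifiers of quantum optics.

*Proof.* For $H\in L^2(\mathbb R^2)$, $\gamma=(x,\xi)$ and $f\in L^2(\mathbb R)$, write

$$H_\gamma(s,t)=e^{2\pi i\xi s}H(s-x,t),\qquad[f,H](t)=\int f(s)\overline{H(s,t)}\,ds .$$

Fix a real $\psi\in C_c^\infty(\mathbb R)$ with $\|\psi\|=1$. For $0<\theta\le1$, put $\kappa=1+\theta^2$ and

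$$H(s,t)=g(s+\theta t)\,\psi\big(t+\theta(s+\theta t)\big).$$

Let $L(x,\xi)=(x,\xi/\kappa)$ in case (R), and $L(x,\xi)=(\kappa x,\xi)$ in case (F). The set $\Gamma=L\Lambda$ is $\delta/2$-separated. Below, $\lambda=(x,\xi)\in\Lambda$ and $\gamma=L\lambda$.

**(a) The lower bound passes to $(H_\gamma)_{\gamma\in\Gamma}$.** In case (R), use the area-preserving coordinates $u=s+\theta t$, $v=t+\theta u$. Then $s=\kappa u-\theta v$, and

$$H_\gamma(s,t)=g_\lambda(u)\,e^{-2\pi i\theta\xi v/\kappa}\,\psi(v-\theta x).$$

Apply (R) in $u$ for each $v$, and integrate in $v$. This gives

$$A\sum|c_\gamma|^2\le\Big\|\sum c_\gamma H_\gamma\Big\|^2.\tag{7R}$$

In case (F), put $f^v(u)=f(u-\theta v)\psi(v+\theta u)$, so that $\int\|f^v\|^2dv=\|f\|^2/\kappa$. The substitution $s=u-\theta v$ gives $|\langle f^v,g_\lambda\rangle|=|[f,H_\gamma](v+\theta x)|$. Apply (F) to $f^v$, integrate in $v$, and use $\kappa\le2$. This gives

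$$\frac A2\|f\|^2\le\sum_\gamma\|[f,H_\gamma]\|^2.\tag{7F}$$

**(b) Remove the first-order term.** The function $H$ is obtained from $g\otimes\psi$ by two shears. The shears form strongly continuous unitary groups with generators $s\partial_t$ and $t\partial_s$. By hypothesis, $g\otimes\psi$ lies in the domain of both generators. Hence, in $L^2(\mathbb R^2)$,

$$\theta^{-1}(H-g\otimes\psi)\longrightarrow(sg)\otimes\psi'+g'\otimes(t\psi)\qquad(\theta\to0).$$

Put $A'=A/12$, and let $C'$ be the constant of Theorem 1 for $A'$ and $\delta/2$. Note that $C'\ge1/A'$. Choose Schwartz functions $b_1,b_2$ close enough in $L^2$ to $sg$ and $g'$, and put $b=b_1\otimes\psi'+b_2\otimes(t\psi)$. Then, for all small $\theta$,

$$H=g\otimes\psi+\theta b+e,\qquad C'\|e\|^2\le\theta^2/4 .$$

The Gram matrices of the systems $((b_j)_\gamma)_{\gamma\in\Gamma}$ decay rapidly off the diagonal. Schur's test therefore gives a constant $B$, depending only on $b_1,b_2,\psi,\delta$, with

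$$\Big\|\sum c_\gamma b_\gamma\Big\|^2\le B\sum|c_\gamma|^2,\qquad\sum_\gamma\|[f,b_\gamma]\|^2\le B\|f\|^2 .$$

Fix $\theta$ so small that also $\theta^2B\le A/12$. This choice depends only on $g,\delta,A$. Using $\|p+q+w\|^2\le3(\|p\|^2+\|q\|^2+\|w\|^2)$ in (7R) and (7F) gives, respectively,

$$A'\sum|c_\gamma|^2\le\Big\|\sum c_\gamma g_\gamma\Big\|^2+\Big\|\sum c_\gamma e_\gamma\Big\|^2,\tag{8R}$$

$$A'\|f\|^2\le\sum_\gamma|\langle f,g_\gamma\rangle|^2+\sum_\gamma\|[f,e_\gamma]\|^2.\tag{8F}$$

**(c) Repeat Section 2.** We use $\Gamma,A',\delta/2$ in place of $\Lambda,A,\delta$. Take $S=\Gamma\cap LQ_a(R)$, so that $\#S=N_a(R)$.

In case (R), let $W$ be the span of the vectors $g_\gamma\oplus e_\gamma$, $\gamma\in S$. They have lower Riesz bound $A'$ by (8R). Apply Lemma 2 with the isometry $T=(V\oplus\mathrm{id})|_W$ and $P=1_E\oplus0$. Since $\|PT\|_{HS}^2\le\|1_EV\|_{HS}^2=|E|$, we obtain (2R), and hence (3R), with the extra term

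$$\#S\,\|e\|^2/A'\le\theta^2\,\#S/4$$

on the right. Let $E$ be the rectangle $LQ_a(R)$ enlarged by $\frac14$ on each side. Then $S+U\subset E$, and (4) gives

$$(1-\theta^2/4)\,N_a(R)\le4R^2/\kappa+o(R^2).$$

In case (F), write $e=\sum_je^j\otimes\chi_j$ for an orthonormal basis $(\chi_j)$ of $L^2(\mathbb R)$. Then $\|[f,e_\gamma]\|^2=\sum_j|\langle f,e^j_\gamma\rangle|^2$. By (8F), Lemma 2 applies to the family of all $g_\gamma$ and $e^j_\gamma$. Take $T=1_EV$, and let $P$ project onto $\operatorname{span}\{Tg_\gamma:\gamma\in S\}$. We obtain (2F) with the extra term

$$\frac1{A'}\sum_j\sum_{\gamma\in\Gamma}\int_E|Ve^j(z-\gamma)|^2\,dz .$$

After the averaging of Step 2, this term is at most $C'|E|\sum_j\|Ve^j\|^2=C'|E|\,\|e\|^2\le\theta^2|E|/4$. Let $E$ be $LQ_a(R)$ shrunk by $\frac14$ on each side. Then $(\Gamma\setminus S)+U\subset E^c$, and (4) gives

$$N_a(R)\ge(1-\theta^2/4)\,\kappa\cdot4R^2-o(R^2).$$

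In both cases the term $o(R^2)$ is uniform in $a$ and $\Lambda$. Since $(1-\theta^2/4)\kappa\ge1+\theta^2/2$, Theorem 5 follows, and with it Proposition 4. $\blacksquare$
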